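\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{\Large\bf Global existence, stability and oscillations of strongly coupled excitatory-inhibitory integrate and fire networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory of balanced networks predicts that strong excitation and strong inhibition cancel dynamically and sustain asynchronous firing. We prove this prediction for the excitatory-inhibitory noisy leaky integrate and fire system, with rate-dependent diffusion, and find its sharp stability threshold. For an explicit $2\times2$ matrix $M$, the balanced steady state is stable at strong coupling if $\det M>0$ and $\tr M<\sqrt{2\det M}$, and unstable if either inequality is reversed. In the stable case, densities of arbitrary shape give global solutions that converge exponentially, at a rate independent of the coupling, provided the two initial firing rates are near their balanced values and the coupling is large enough. Without a condition on the rates there is blow-up. At the threshold, periodic solutions bifurcate, with a frequency much larger than the firing rates. We also prove that the system can have two stable steady states, and stable periodic solutions, with no delay or refractory period. The main tools are an obstacle problem, a boundary estimate that is uniform in the coupling, and a contraction in Wasserstein distance.
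\end{abstract}

{\footnotesize
\noindent\emph{Mathematics Subject Classification.} 35Q92, 35Q84, 35B25, 35B32, 35B40, 92B20.

\noindent\emph{Key words and phrases.} Integrate and fire models, balanced state, global existence, long time behaviour, bistability, periodic solutions.\par}

\section{Introduction}

A cortical neuron receives excitatory and inhibitory currents that are each much larger than the current needed to make it fire. The standard explanation of its moderate and irregular activity is that the network adjusts its firing rates until these currents nearly cancel. This is the \emph{balanced state} of van Vreeswijk and Sompolinsky \cite{vVS}. For spiking neurons it is described by the coupled Fokker--Planck equations of Amit and Brunel \cite{AB,Br}, known as the excitatory-inhibitory nonlinear noisy leaky integrate and fire (NNLIF) system. The explanation needs the balanced state to attract the dynamics when all connections are strong.

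The equation for one population is by now well studied; see the survey \cite{CR}. Excitation causes blow-up for concentrated data \cite{CCP}, and for all data when it is strong \cite{RS}. Inhibition gives global solutions \cite{CGGS}. Convergence to equilibrium was proved for weak coupling in \cite{CPSS}, and recently for every inhibitory coupling with constant diffusion by Bhattacharya \cite{Bh}, through a scalar comparison principle. A stability criterion in terms of the zeros of a Laplace transform is given in \cite{CCR}, and large delays are studied in \cite{RiS}.

Much less is known for two populations. C\'aceres and Schneider \cite{CS} gave conditions for blow-up and for the existence of several steady states. They proved convergence to equilibrium when the diffusions are constant and all four connectivities are small. They left open the existence theory, the stability of the steady states when there are several, and the existence of periodic solutions. In their simulations only the lowest steady state was stable; oscillations were later seen numerically after adding delays and refractory periods \cite{CS2}. We know of no convergence theorem for the system beyond weak coupling. Strong coupling limits have been studied for other neuron models, without threshold and reset, in \cite{MV,MV2,QT}. For the NNLIF system the large parameter multiplies a boundary flux, and the excitatory part of this term alone would produce blow-up.

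In this paper we treat the strongly coupled system. Our main result, Theorem \ref{th:main}, gives an explicit condition under which inhibition prevents blow-up and the solution converges exponentially to the balanced state. The initial densities may be far from equilibrium, and may have almost all their mass close to the threshold. Only two numbers, the initial firing rates, are restricted, and some restriction on them is necessary (Theorem \ref{th:blow}). The diffusions may depend on the firing rates, as they do in the derivation of the model. The stability condition is sharp, and a Hopf bifurcation occurs where it fails (Theorem \ref{th:spec}). Finally, Theorem \ref{th:ex} proves bistability and the existence of stable periodic solutions for the system of \cite{CS}.

Several ideas come from earlier work. The moving frame goes back to \cite{CGGS} and is used in the present form in \cite{Bh}. At infinite coupling the flux is prescribed and the input is unknown, as in the inverse first passage problem. We borrow from that theory the obstacle formulation and the use of a hodograph transform \cite{CCCS,CCS}; our transform is Crocco's, from boundary layer theory \cite{OS}. Distribution functions are compared at prescribed flux in \cite{CDGP}. The linear response of the neuron and its decay like $\omega^{-1/2}$ at high frequency $\omega$ are known in physics \cite{BH,BCFA,LS}; see \cite{LB} for excitatory-inhibitory networks. Our stability condition has the form of Matignon's criterion for differential equations of order $1/2$ \cite{Ma}.

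Section \ref{s:model} presents the model. Global existence and convergence are proved in Section \ref{s:main}, and blow-up in Section \ref{s:blow}. Section \ref{s:spec} deals with stability and periodic solutions.

\section{The model and the definition of solution}\label{s:model}

Let $V_R<V_F$ be the reset and threshold potentials. For $\alpha=E,I$, the probability density $\rho_\alpha(v,t)$ of the voltage $v\le V_F$ and the firing rate $N_\alpha(t)$ satisfy
\begin{equation}\label{model}
\begin{gathered}
\partial_t\rho_\alpha+\partial_v[(-v+\mu_\alpha)\rho_\alpha]-a_\alpha(N)\partial_v^2\rho_\alpha=N_\alpha\,\delta_{V_R},\\
\rho_\alpha(V_F,t)=0,\qquad N_\alpha=-a_\alpha(N)\,\partial_v\rho_\alpha(V_F,t).
\end{gathered}
\end{equation}
Here $N=(N_E,N_I)$ and
\begin{equation}\label{coef}
\mu=\kappa(BN+f),\qquad a(N)=a^0+dN,\qquad
B=\begin{pmatrix}b_E^E&-b_I^E\\ b_E^I&-b_I^I\end{pmatrix}.
\end{equation}
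The numbers $b_k^\alpha$ and the entries of the matrix $d$ are nonnegative, $a_\alpha^0>0$, and $f\in\R^2$. The large parameter $\kappa$ corresponds to about $\kappa^2$ synapses per neuron, each of strength about $1/\kappa$. We write $\eps=1/\kappa$. Up to a translation of $v$, the system of \cite{CS} with connectivities $\kappa b_k^\alpha$, leak potential $V_L$ and external rate $\nu_{ext}$ is the case
\begin{equation}\label{drive}
\kappa f_\alpha=V_L+\kappa b_E^\alpha\nu_{ext}.
\end{equation}

Throughout we assume that $B$ is invertible and that the \emph{balanced rates} $N^*=-B^{-1}f$ are positive. Thus $\mu=\kappa B(N-N^*)$. Vectors carry the maximum norm, and their products are taken componentwise. Constants $C$ may depend on $V_R,V_F,B,f,a^0,d$, but never on $\kappa$.

From now on the variable is $x=V_F-v\ge0$. Put
\[
\Delta=V_F-V_R,\quad c_\alpha=\mu_\alpha-V_F,\quad n_\alpha=\partial_x\rho_\alpha(0,t),\quad a^*=a(N^*),\quad n^*_\alpha=N^*_\alpha/a^*_\alpha .
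\]
The nonnegative matrix $\diag(n^*)d$ maps $N^*$ to a strictly smaller vector, so its spectral radius is less than one. Hence $N=n\,a(N)$ defines an analytic function $N=\cN(n)$ on a small ball $\mathcal O$ around $n^*$, with $\cN'(n^*)=(\Id-\diag(n^*)d)^{-1}\diag(a^*)$. If $d=0$ we take $\mathcal O=\R^2$. Define
\begin{equation}\label{M}
M=\big(\Id-\diag(n^*)d\big)^{-1}\diag\Big(\frac{N^*_\alpha}{\sqrt{a^*_\alpha}}\Big)B .
\end{equation}
Our stability condition is
\begin{equation}\label{S}
\det M>0\quad\text{and}\quad \tr M<\sqrt{2\det M}.\tag{S}
\end{equation}
Equivalently, $M$ has no eigenvalue in the closed sector $|\arg z|\le\pi/4$.

\subsection{Solutions}

Let $X_\alpha=L^2((0,\infty),e^{x^2/2a^*_\alpha}dx)$. Let $Y_\alpha$ be the space of continuous functions $u$, locally $H^2$ on each side of $\Delta$, such that
\[
u'',\ xu',\ x^2u\in X_\alpha,\qquad u(0)=0,\qquad u'(\Delta^-)-u'(\Delta^+)=u'(0).
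\]
Here derivatives are taken piecewise. Set $X=X_E\times X_I$, $Y=Y_E\times Y_I$, and $L_{a,c}u=au''+((x+c)u)'$.

\begin{definition}
A solution on $[0,T)$ is a pair $\rho\in C([0,T);Y)\cap C^1([0,T);X)$ with $n(t)\in\mathcal O$ and $\partial_t\rho_\alpha=L_{a_\alpha,c_\alpha}\rho_\alpha$, where $a$ and $c$ are computed from $N=\cN(n)$.
\end{definition}

The jump condition encodes the source in \eqref{model}. For $a$ near $a^*_\alpha$, bounded $c$, $|\arg\lambda|\le3\pi/4$ and $|\lambda|$ large, the equation $(\lambda-L_{a,c})u=g$ has a unique solution, and
\begin{equation}\label{res}
|\lambda|\,\|u\|_{X_\alpha}+|\lambda|^{1/4}|u'(0)|+\|u\|_{Y_\alpha}\le C\|g\|_{X_\alpha}.
\end{equation}
By perturbation it suffices to check this for $a=a_\alpha^*$, $c=0$. The Dirichlet operator without jump is then unitarily equivalent to a harmonic oscillator on the half-line. Its resolvent $R_\lambda$ obeys the same bounds, and $|R_\lambda g(\Delta)|\le C|\lambda|^{-3/4}\|g\|$. By duality, $G=R_\lambda\delta_\Delta$ has norm $O(|\lambda|^{-3/4})$. On $(0,\Delta)$ it solves the homogeneous equation, so its $H^1$ norm there is $O(|\lambda|^{-1/4})$, and a cutoff gives $G'(0)=O(|\lambda|^{-1/2})$. Solving $u=R_\lambda g+au'(0)G$ proves \eqref{res}.

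Thus, for $\mathcal O$ small, \eqref{model} is a quasilinear parabolic equation with fixed domain $Y$, compactly embedded in $X$. Its coefficients depend analytically on $n$, which is continuous on the interpolation spaces of order $>3/4$. The standard theory (\cite[\S12]{Am}, \cite[Chs.~6--8]{Lu}) gives the following facts.
\begin{itemize}
\item Each $\rho^0\in Y$ with $n(0)\in\mathcal O$ has a unique maximal solution. It is smooth in $t>0$ with values in $Y$, and hence smooth for $0\le x<\Delta$, $t>0$.
\item The solution continues past a finite time $T$ if $n$ stays in a compact subset of $\mathcal O$ and is uniformly H\"older continuous on $[T/2,T)$. If $d=0$ the equation is semilinear, and boundedness of $N$ suffices.
\end{itemize}
Mass is conserved. By Kato's inequality $\|\rho_\alpha\|_{L^1}$ does not increase, since the sink and the source have equal strength. So probability densities remain probability densities.

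\subsection{The balanced steady state}

As in \cite{CCP,CS}, the kernel of $L_{a,c}$ consists of the functions
\[
\frac Na\,e^{-(x+c)^2/2a}\int_0^{\min(x,\Delta)}e^{(y+c)^2/2a}\,dy,
\]
and the mass is one when
\begin{equation}\label{rate}
\frac1N=\int_0^\infty e^{-\tau^2/2-\tau c/\sqrt a}\big(1-e^{-\tau\Delta/\sqrt a}\big)\frac{d\tau}\tau .
\end{equation}
The right side decreases from $\infty$ to $0$ in $c$, with nonzero derivative. So \eqref{rate} defines a smooth function $c=\mathsf c(N,a)$, and steady states are given by
\[
(B(N-N^*))_\alpha=\eps\big(V_F+\mathsf c(N_\alpha,a_\alpha(N))\big).
\]
For large $\kappa$, the implicit function theorem gives a unique solution $N^\infty=N^*+O(\eps)$ near $N^*$. This is the \emph{balanced steady state}. We denote its data by $\rho^\infty,n^\infty,a^\infty,c^\infty$. They are smooth functions of $\eps$ and of the parameters, up to $\eps=0$.

\section{Global existence and long time behaviour}\label{s:main}

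\begin{theorem}\label{th:main}
Assume \eqref{S}. There is $\delta_0>0$ with the following property. For all $K\ge2/\Delta$ and $\gamma\in(0,1)$ there are $\kappa_0$ and $C$ such that, if $\kappa\ge\kappa_0$ and $\rho^0\in Y$ is a pair of probability densities with
\begin{equation}\label{data}
\int_0^\infty x\rho^0_\alpha\,dx\le K,\qquad |\partial_x\rho_\alpha^0-n^*_\alpha|\le\delta_0\ \text{ on }[0,1/K],
\end{equation}
then the solution is global and, for $t>0$,
\begin{equation}\label{conv}
\|\rho(t)-\rho^\infty\|_{L^1}\le Ce^{-\gamma t},\qquad
|N(t)-N^\infty|\le C\kappa^{-1/2}(1+t^{-1/4})e^{-\gamma t}.
\end{equation}
\end{theorem}

The number $\delta_0$ does not depend on $K$. Therefore \emph{every} pair of probability densities in $Y$ with $|n(0)-n^*|<\delta_0$ is covered once $\kappa$ is large.

The proof is a bootstrap. While the rates are near $N^*$, each density is nearly linear at the threshold, however large its input is (Lemma \ref{l:flat}). While the densities are nearly linear, strong coupling forces the rates much closer to $N^*$ (Lemma \ref{l:key}).

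\subsection{The density near the threshold}

In this subsection we consider one population and drop the index. Define $s'=-s+c$, $s(0)=0$, and $u(y,t)=\rho(y-s(t),t)$, extended by zero for $y<s(t)$. With $F(y,t)=\int_{-\infty}^yu$,
\begin{equation}\label{frame}
u_t=au_{yy}+(yu)_y+N(\delta_{s+\Delta}-\delta_s),\qquad
F_t=aF_{yy}+yF_y-N\mathbf 1_{(s,s+\Delta)}.
\end{equation}
Let $\Gamma_{t,\tau}(\cdot,z)$ be the Gaussian density with mean $e^{\tau-t}z$ and variance $2\int_\tau^ta(t')e^{2(t'-t)}dt'$. Let $P_{t,\tau}$ be the operator with this kernel. Duhamel's formula reads
\begin{equation}\label{duh}
u(t)=P_{t,\tau}u(\tau)+\int_\tau^tN(t')\big[\Gamma_{t,t'}(\cdot,s(t')+\Delta)-\Gamma_{t,t'}(\cdot,s(t'))\big]dt'.
\end{equation}
When $0\le N\le C$, it implies
\begin{equation}\label{duh2}
\|u(t)-P_{t,\tau}u(\tau)\|_{L^1}\le C(t-\tau),\qquad F(y,t)\le\int_{-\infty}^yP_{t,\tau}u(\tau).
\end{equation}

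\begin{lemma}\label{l:flat}
Let $\delta_0\le\delta\le n^*/4$. Suppose that \eqref{data} holds, and that $|n-n^*|\le\delta$ and $a^*/2\le a\le2a^*$ on $[0,T)$. Then:
\begin{enumerate}
\item $s$ is bounded and uniformly continuous on $[0,T)$;
\item there is $\ell>0$ such that $|\rho_x-n^*|\le2\delta$ on $[0,\ell]\times[0,T)$.
\end{enumerate}
The bound, the modulus of continuity and $\ell$ depend on $K$ and $\delta$, but not on $T$ or on the input $c(\cdot)$.
\end{lemma}

\begin{proof}
\emph{Step 1. The boundary cannot retreat quickly.} We claim that
\begin{equation}\label{retreat}
e^{h}s(t)\ge s(\tau)-Ch^{1/3}\qquad\text{for }0<h=t-\tau\le1 .
\end{equation}
We may assume that $e^{t'}s(t')$ attains its minimum over $[\tau,t]$ at $t$. Equations \eqref{frame} are invariant under translation of $y$ by a multiple of $e^{-t'}$. So we may also assume $s(t)=0$, and then $s\ge0$ on $[\tau,t]$.

Put $b=\min(\sqrt h,\Delta)$ and $Z=F-\beta(y^2+t-t')$, with $\beta>0$ small. On the set $\{s(t')<y<b,\ \tau<t'\le t\}$,
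\[
Z_{t'}-aZ_{yy}-yZ_y=-N+\beta(1+2a+2y^2)<0 .
\]
We have $Z\le0$ on $y=s(t')$. Also $Z(y,t)>0$ for small $y>0$, because $F(y,t)\sim ny^2/2$. Hence $Z$ has a positive maximum at a point with $y=b$ or $t'=\tau$, and there $F\ge\beta b^2$. By \eqref{duh2}, at the same point $F\le\exp(-(s(\tau)/e-b)_+^2/Ch)$. Thus $s(\tau)\le Ch^{1/3}$, which is \eqref{retreat}.

Iterating \eqref{retreat} gives $s\ge-C$. Since $\frac d{dt}\int yu=-\int yu+\Delta N$, we have $s\le\int yu\le C$. Consequently
\begin{equation}\label{oneside}
|s|+\int|y|u\,dy\le C,\qquad s(\tau)-s(t)\le C(t-\tau)^{1/3}\quad(0\le t-\tau\le1).
\end{equation}

\step{Step 2. For $b,t_0>0$, $\rho$ has a uniform positive lower bound on $[b,\Delta]\times[t_0,T)$.}
Let $t\ge t_0$. By \eqref{duh2}, $u(t)$ gives mass at most $C(h+b/\sqrt h)$ to any interval of length $2b$, for every $h\le\min(t_0,1)$. After decreasing $b$, it follows that $u(t)$ has mass at least $1/2$ in $[s(t)+2b,R]$, for a uniform $R\ge\sup s+\Delta$.

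Now take $h$ small, depending on $b$ and $t_0$. By \eqref{duh2}, $u(t-h)$ has mass at least $1/4$ in $[s(t)+b,R+1]$. By \eqref{oneside}, $s\le s(t)+b/2$ on $[t-h,t]$. So $u$ is a nonnegative supersolution of $u_t=au_{yy}+(yu)_y$ in $(s(t)+b/2,R+2)\times(t-h,t]$. The interior lower bound for the Dirichlet Green function \cite{Ar} gives the assertion.

\step{Step 3. Continuity of $s$.}
Fix a small $b>0$, and suppose that $\int_0^b\rho(x,\tau)dx\ge m>0$. By \eqref{duh2}, $u(t)$ has positive mass below $s(\tau)+2b$ for $0\le t-\tau\le h(b,m)$. Hence $s(t)\le s(\tau)+2b$ for these times. At $\tau=0$, \eqref{data} supplies $m$, and with \eqref{oneside} we get $|s|\le2b$ on a uniform interval $[0,2t_0]$. For $\tau\ge t_0$, Step 2 supplies $m$. Together with \eqref{oneside}, this proves the first statement.

\step{Step 4. Bounds at $x_1=1/(2K)$.}
Use \eqref{duh} with $\tau=\max(0,t-h)$, for a small fixed $h$, at $y=s(t)+x$ with $x\le x_1$. By Step 3, the centres of the source Gaussians stay at a fixed distance from $y$. When $x=x_1$, so do those of the sink Gaussians. Such terms are bounded, together with their derivatives in $y$, and the sink term is always negative.

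The term $P_{t,\tau}u(\tau)$ and its derivative are also bounded at these points. If $\tau>0$ this follows from smoothing over the time $h$. If $\tau=0$ it holds because $u(0)$ has mass one and is Lipschitz on $(-\infty,2x_1]$. Finally, $\rho(x_1,t)$ is bounded below, by \eqref{duh} for small $t$ and by Step 2 afterwards. Thus
\begin{equation}\label{lateral}
\rho\le C_1\ \text{ on }[0,x_1],\qquad |\rho_x(x_1,t)|\le C_1,\qquad\rho(x_1,t)\ge1/C_1 .
\end{equation}

\step{Step 5. The slope.}
Let $Q_\pm(r)=n^*\pm\big(\tfrac32\delta+\beta(1-e^{-r})\big)$, now with $\beta$ large. By the hypotheses and \eqref{lateral},
\begin{equation}\label{Q}
Q_-(\rho)<\rho_x<Q_+(\rho)
\end{equation}
on the parabolic boundary of $(0,x_1)\times(0,T)$. The operator $\mathcal L=\partial_t-a\partial_x^2-(x+c)\partial_x$ satisfies $\mathcal L\rho=\rho$ and $\mathcal L\rho_x=2\rho_x$. At a point where $\rho=r$ and $\rho_x=Q(r)$, we therefore have
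\[
\mathcal L(\rho_x-Q(\rho))=2Q-rQ'+aQ^2Q''.
\]
This expression does not contain $c$. For $Q_+$ it is at most $Q_+(2-an^*\beta e^{-C_1})<0$. For $Q_-$ it equals $2Q_-+\beta e^{-r}(r+aQ_-^2)$, which is positive if $Q_->0$. If $Q_-\le0$, then $\beta r\ge n^*/2$, and the expression is at least $2Q_-+e^{-C_1}(n^*/2+a\beta Q_-^2)>0$.

So there is no first contact, and \eqref{Q} holds throughout. It gives $|\rho_x-n^*|\le\frac32\delta+\beta\rho$, hence $\rho\le Cx$, and the second statement follows.
\end{proof}

\subsection{A boundary estimate uniform in the coupling}

Set
\[
\sigma=\diag\big(n_\alpha^*\sqrt{a_\alpha^*}\big),\qquad J=\diag(1/a_\alpha^*)\,B\,\cN'(n^*).
\]
Then $\cN'(n^*)\,\sigma J\,\cN'(n^*)^{-1}=M$, so $\sigma J$ and $M$ have the same eigenvalues.

\begin{lemma}\label{l:key}
Assume \eqref{S}. There are $\eta_0,C>0$ such that the following holds for all $\eps>0$ and $0<R\le1$. Let $w=(w_E,w_I)$ be continuous on $[0,R]\times[t_0-R^2,t_0]$ and smooth for $t>t_0-R^2$, with
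\begin{equation}\label{weq}
w_t=A(r,t)w_{rr}-rw_r+g,\qquad \eps w_r+Jw=H(w)\ \text{ at }r=0 .
\end{equation}
Suppose that $A$ is diagonal, $|A-\sigma^2|\le\eta_0$, $H(0)=0$, and $H$ is $\eta_0$-Lipschitz on a ball containing $0$ and the values $w(0,t)$. Put $S=\sup|w|+R^2\sup|g|$. Then
\[
|w(0,t_0)|\le CS\,(\eps/R)^{1/2},\qquad |w(0,t)-w(0,t')|\le CS\big(|t-t'|/R^2\big)^{1/4}
\]
for $t,t'\in[t_0-R^2/2,t_0]$.
\end{lemma}

\begin{proof}
Rescale the cylinder to $[0,1]^2$. This replaces $\eps$ by $\eps/R$, $g$ by $R^2g$, and the drift by $R^2r\le1$; we keep the names $\eps$ and $g$. Let
\[
\mathcal W=H^1(0,1;L^2(\R_+))\cap L^2(0,1;H^2(\R_+)).
\]
The traces of $V$ and $V_r$ at $r=0$ are bounded maps from $\mathcal W$ to $H^{3/4}(0,1)$ and $H^{1/4}(0,1)$.

\step{Step 1. Constant coefficients.}
Let $V\in\mathcal W$ vanish for $t\le1/4$. Put $g_1=V_t+V-\sigma^2V_{rr}$ and $g_2=(\eps V_r+JV)|_{r=0}$. We claim that, uniformly in $\eps$,
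\begin{equation}\label{maxreg}
\|V\|_{\mathcal W}\le C\big(\|g_1\|_{L^2}+\|g_2\|_{H^{3/4}}\big).
\end{equation}
Extend $g_1$ by zero, and $g_2$ by reflection at $t=1$ and then by zero. For fixed $\eps$ the problem has at most one solution, by the energy estimate. So it suffices to construct a solution on $t>0$ that obeys the bound.

Let $V^1$ solve the Dirichlet problem with source $g_1$. Its norm, and that of $V^1_r(0,\cdot)$ in $H^{1/4}$, are at most $C\|g_1\|_{L^2}$. Take the Laplace transform in $t$ and put $k=\sqrt{1+\lambda}$, $\re\lambda\ge0$. The transform of $V-V^1$ is $e^{-kr\sigma^{-1}}\zeta$, where
\[
\zeta=(\sigma J-\eps k)^{-1}\sigma\big(\hat g_2-\eps\hat V^1_r(0)\big).
\]
Since $|\arg k|<\pi/4$, condition \eqref{S} gives $|(\sigma J-\eps k)^{-1}|\le C/(1+\eps|k|)$. Hence
\[
|k|^{3/2}|\zeta|\le C\big(|k|^{3/2}|\hat g_2|+|k|^{1/2}|\hat V_r^1(0)|\big).
\]
The squared norm of $V-V^1$ is comparable to $\int|k|^3|\zeta|^2$ on the imaginary axis. The Paley--Wiener and Plancherel theorems give \eqref{maxreg}.

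\step{Step 2. Localization.}
Let $\chi(r,t)$ be a product of cutoffs, equal to one on $[0,\frac12]\times[\frac12,1]$ and to zero if $r\ge\frac34$ or $t\le\frac14$. For $V=\chi^2w$,
\[
\|g_1\|_{L^2}\le C\big(\eta_0\|V\|_{\mathcal W}+\|\chi w_r\|_{L^2}+S\big).
\]
For each component,
\[
\int\chi^2w_r^2\,dr=-V_rw|_{r=0}-\int V_{rr}w\,dr-2\int\chi\chi_rww_r\,dr .
\]
Therefore $\|\chi w_r\|_{L^2}\le C(S\|V\|_{\mathcal W})^{1/2}+CS$. Next, $g_2=\chi^2H(w)$ satisfies
\[
|g_2(t)-g_2(t')|\le\eta_0|V(0,t)-V(0,t')|+CS|t-t'|.
\]
The Gagliardo form of the norm gives $\|g_2\|_{H^{3/4}}\le C(\eta_0\|V\|_{\mathcal W}+S)$. For $\eta_0$ small, \eqref{maxreg} yields $\|V\|_{\mathcal W}\le CS$.

\step{Step 3. Conclusion.}
We have $H^{3/4}\subset C^{1/4}$ and $H^{1/4}\subset L^4$. The first embedding gives the H\"older estimate. The boundary condition gives $|w(0,t)|\le C\eps|w_r(0,t)|$, since $J$ is invertible and $\eta_0$ is small. Averaging over $[1-h,1]$ with $h\le1/2$, we get
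\[
|w(0,1)|\le CS\big(h^{1/4}+\eps h^{-1/4}\big).
\]
Take $h=\eps^2/2$ if $\eps\le1$. If $\eps>1$ the first estimate is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}: global existence}

We will choose $\delta$, then $\Lambda$, then $\delta_0\le\delta/4$, all independent of $K$. Let $T$ be the supremum of the times up to which the solution exists and $|n-n^*|\le\delta$. For small $\delta$, Lemma \ref{l:flat} applies to both populations on $[0,T)$. Decrease $\ell$ so that $\ell\le\Delta/4$ and $n^*_\alpha/2\le\partial_x\rho^\infty_\alpha\le2n^*_\alpha$ on $[0,\ell]$.

\step{Step 1. Crocco variables.}
Each $\rho_\alpha(\cdot,t)$ is increasing on $[0,\ell]$. Define $q_\alpha$ by $q_\alpha(\rho_\alpha(x,t),t)=\partial_x\rho_\alpha(x,t)$, and define $q_\alpha^\infty$ in the same way. The identities $\mathcal L\rho=\rho$ and $\mathcal L\rho_x=2\rho_x$, together with the equation at $x=0$, give for each population
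\[
q_t=aq^2q_{rr}-rq_r+2q,\qquad aq_r(0,t)+c=0 .
\]
The input now appears only in the boundary condition. That condition reads $\eps q_r+G(q)=0$, with
\[
G_\alpha(n)=\frac{(B(\cN(n)-N^*))_\alpha-\eps V_F}{a_\alpha(\cN(n))},\qquad G'(n)=J+O(|n-n^*|+\eps).
\]

Choose $r_1\le\min(1,\ell n_E^*/2,\ell n^*_I/2)$ so small that $|q^\infty-n^*|\le\delta_0$ on $[0,r_1]$ for large $\kappa$. On $[0,r_1]\times[0,T)$, the difference $w=q-q^\infty$ satisfies
\[
|w|\le3\delta,\qquad |w(r,0)|\le2\delta_0,\qquad w(0,t)=n(t)-n^\infty .
\]
It solves \eqref{weq} with
\[
A=\diag(aq^2),\quad g=2w+\big(aq^2-a^\infty(q^\infty)^2\big)q^\infty_{rr},\quad H(w)=Jw-G(n^\infty+w)+G(n^\infty).
\]
For $\eps\le\delta$ there is $C_0$, independent of $K$ and $\delta$, such that
\begin{equation}\label{C0}
|A-\sigma^2|+\mathrm{Lip}\,H\le C_0\delta,\qquad |g(r,t)|\le C_0\big(|w(r,t)|+|w(0,t)|\big).
\end{equation}
We fix $\delta$ with $C_0\delta\le\eta_0$. For later use, we decrease $r_1$ so that $2A_{\alpha\alpha}/r_1^2>4+4C_0$.

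\step{Step 2. Times $t\ge\Lambda^2\eps^2$.}
For large $\kappa$ we have $\Lambda\eps\le r_1$. Lemma \ref{l:key} with $R=\Lambda\eps$ gives $|w(0,t)|\le C\delta\Lambda^{-1/2}$, with $C$ independent of $K$. We fix $\Lambda$ so that this is at most $\delta/4$.

\step{Step 3. Times $t\le\Lambda^2\eps^2$.}
In the variables $\xi=r/\eps$ and $\tau=t/\eps^2$,
\[
w_\tau=Aw_{\xi\xi}-\eps^2\xi w_\xi+\eps^2g,\qquad |w_\xi(0,\tau)|\le C_2|w(0,\tau)|,
\]
where $\eps^2\xi\le1$ and $C_2$ does not depend on $K$. Let
\[
W=3\delta_0e^{\beta\tau}(e^{-k\xi}+e^\xi),\qquad k=2C_2+2,\qquad\beta>(|\sigma^2|+\eta_0)k^2+k+3C_0 .
\]
Then $|w|<W$ at $\tau=0$ and, for large $\kappa$, at $\xi=r_1/\eps$. Consider a first point where $\pm w_\alpha=W$ for some $\alpha$. It is not at $\xi=0$, because there $W_\xi<-C_2W\le-|w_\xi|$. It is not interior, by the choice of $\beta$, because there $|g|\le3C_0W$. Hence $|w(0,t)|\le6\delta_0e^{\beta\Lambda^2}$. We fix $\delta_0$ so that this is at most $\delta/4$.

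\step{Step 4. Continuation.}
Steps 2 and 3 give $|n-n^*|\le\delta/2$ on $[0,T)$. Suppose $T<\infty$. Lemma \ref{l:key} with $R=\min(r_1,\sqrt T/2)$ shows that $n$ is uniformly H\"older continuous on $[T/2,T)$. So the solution continues past $T$ with $|n-n^*|<\delta$, a contradiction. Thus $T=\infty$.

\subsection{Proof of Theorem \ref{th:main}: convergence}

In the moving frame we represent the steady state by $s^\infty=c^\infty$ and $u^\infty(y)=\rho^\infty(y-c^\infty)$, with primitive $F^\infty$. It is a stationary solution of \eqref{frame}. We use five errors, each maximized over the two populations:
\begin{gather*}
E_n=|n-n^\infty|,\qquad E_F=\|F-F^\infty\|_{L^1},\qquad E_s=|s-s^\infty|,\\
E_b=|w(r_1,t)|,\qquad E_w=\max_{r\le r_1}|w(r,t)|.
\end{gather*}
Note that $E_F$ is a Wasserstein distance, and that $|N-N^\infty|+|a-a^\infty|\le CE_n$. Constants may now depend on $K$ and $\gamma$, and all five errors are bounded. Fix $T'<\infty$ and write $\wn E=\sup_{t\le T'}e^{\gamma t}E(t)$. No constant below depends on $T'$.

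\step{Step 1. Contraction.}
For each population, $Z=F-F^\infty$ solves
\[
Z_t=aZ_{yy}+yZ_y+(a-a^\infty)u^\infty_y-(N-N^\infty)\mathbf 1_{(s,s+\Delta)}-N^\infty\Theta,
\]
where $\Theta=\mathbf 1_{(s,s+\Delta)}-\mathbf 1_{(s^\infty,s^\infty+\Delta)}$. Suppose $s<s^\infty$, and let $m=\min(s^\infty-s,\Delta)$. Then $\Theta=1$ exactly on $(s,s+m)$, where $Z=F>0$, and $\Theta=-1$ on a set of measure $m$. Hence $\int\Theta\operatorname{sign}Z\ge0$. The case $s>s^\infty$ is symmetric. Kato's inequality and $\int y|Z|_y=-\int|Z|$ now give $\frac d{dt}\|Z\|_{L^1}\le-\|Z\|_{L^1}+CE_n$. Since $\gamma<1$,
\begin{equation}\label{e1}
\wn{E_F}\le C(1+\wn{E_n}).
\end{equation}

\step{Step 2. The position of the boundary.}
Let $x_2=r_1/(2|n^*|)$. On $[0,x_2]$ we have $(\rho-\rho^\infty)_x=w(\rho,t)+q^\infty(\rho)-q^\infty(\rho^\infty)$. By Gronwall's lemma, $|\rho-\rho^\infty|\le CxE_w$ there.

Suppose $k=s^\infty-s>0$. Since $k\le C$ and $\rho\ge n^*x/2$ on $[0,\ell]$, for $0\le x\le x_2$ we get
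\[
Z(s^\infty+x,t)=\int_x^{x+k}\rho+\int_0^x(\rho-\rho^\infty)\ge\frac{xk}C-Cx^2E_w .
\]
If $s>s^\infty$, exchange the two densities. Integration over $0\le x\le\theta$ gives, for every $\theta\le x_2$,
\begin{equation}\label{e2}
E_s\le C(\theta^{-2}E_F+\theta E_w).
\end{equation}

\step{Step 3. The value at $r_1$.}
The point where $\rho=r_1$ lies in $[x_2,\ell]$. So $E_b\le C\|\rho-\rho^\infty\|_{C^1[x_2,\ell]}$. For $x\in[x_2,\ell]$, write \eqref{duh} on $[t-h,t]$ for $u(x+s(t),t)$ and for $u^\infty(x+s^\infty)$, and subtract. By Lemma \ref{l:flat}, we can fix $h$ so that the evaluation point lies at least $x_2/2$ to the right of the sink centres and to the left of the source centres.

At that distance a Gaussian and its derivative are bounded and Lipschitz in position and variance. The two sets of relative positions differ by at most $E_s(t)+E_s(t')$, and the variances by at most $C\sup E_n$. The terms $P_{t,t-h}$ have smooth kernels, and one integration by parts replaces $u-u^\infty$ by $Z$. Hence $E_b(t)\le C\sup_{[t-h,t]}(E_F+E_s+E_n)$ for $t\ge h$, and
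\begin{equation}\label{e3}
\wn{E_b}\le C(1+\wn{E_F}+\wn{E_s}+\wn{E_n}).
\end{equation}

\step{Step 4. The strip $0\le r\le r_1$.}
Take $m>\max(E_w(0),\wn{E_n},\wn{E_b})$ and $W=me^{-\gamma t}(2-r^2/r_1^2)$. Then $|w|<W$ on the parabolic boundary. At a first interior contact we would have
\[
W_t-A_{\alpha\alpha}W_{rr}+rW_r\ge me^{-\gamma t}(2A_{\alpha\alpha}/r_1^2-4)>4C_0me^{-\gamma t}\ge|g|,
\]
which is impossible. Thus
\begin{equation}\label{e4}
\wn{E_w}\le C(1+\wn{E_n}+\wn{E_b}).
\end{equation}

\step{Step 5. Conclusion.}
Combine \eqref{e1}--\eqref{e4}, and fix $\theta$ small enough to absorb the term $C\theta\wn{E_w}$. We obtain $\wn{E_w}\le C(1+\wn{E_n})$. On the other hand, Lemma \ref{l:key} with $R=r_1$ and \eqref{C0} give
\[
\wn{E_n}\le C+C\eps^{1/2}\wn{E_w}.
\]
For large $\kappa$, all five errors are therefore at most $Ce^{-\gamma t}$. Lemma \ref{l:key} with $R=\min(r_1,\sqrt t)$ now gives the second bound in \eqref{conv}.

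For the first bound, subtract the two formulas \eqref{duh} on $[t-1,t]$ and take $L^1$ norms. Moving the centre of $\Gamma_{t,t'}$ costs at most $C(t-t')^{-1/2}E_s(t')$, and the ratio of the variances is $1+O(\sup E_n)$. So $\|u(t)-u^\infty\|_{L^1}\le C\sup_{[t-1,t]}(E_F+E_s+E_n)$ for $t\ge1$. Returning to the variable $x$ costs $CE_s(t)$. \qed

\begin{remark}
The proof uses neither the number of populations nor the signs of the entries of $B$. Theorem \ref{th:main} holds for any finite number of populations if $M$ has no eigenvalue with $|\arg z|\le\pi/4$.
\end{remark}

In biological terms, the rates lock onto their balanced values in a time of order $\kappa^{-2}$, and the voltages then relax on the membrane time scale. Condition \eqref{S} allows $\tr M>0$. The spiking network thus tolerates more recurrent excitation than the rate equation $N'=\kappa M(N-N^*)$ would suggest.

\section{Finite time blow-up}\label{s:blow}

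If the inhibitory population is initially silent, it reacts too late. The next theorem applies in particular when $N_E(0)=N^*_E$ and $b_E^E,b_I^E>0$. So the condition on the initial rates in Theorem \ref{th:main} cannot be dropped.

\begin{theorem}\label{th:blow}
Let $d=0$, and fix probability densities $\rho^0\in Y$. Suppose that $\rho_I^0=0$ on some $[0,x_0]$, $x_0>0$, and that $b_E^EN_E(0)>\max(0,-f_E)$. For large $\kappa$, $N$ becomes unbounded at a time at most $C\kappa^{-2}\log\kappa$.
\end{theorem}

\begin{proof}
We use the exponential moment of \cite{CCP,CS}. Choose $\theta_0>0$ with $-f_E<a_E\theta_0<b_E^EN_E(0)$, and put $\theta=\kappa\theta_0$ and
\[
m(t)=\exp\Big(\theta\kappa b_I^E\int_0^tN_I\Big)\int_0^\infty e^{-\theta x}\rho_E\,dx .
\]
As $\kappa\to\infty$, $\theta\kappa b_E^Em(0)\to b_E^En_E(0)/\theta_0>1$. As long as $\int_0^tN_I\le\kappa^{-3}$, we have $m\le2$ and
\[
m'\ge\kappa^2m/C+N_E\big(\theta\kappa b_E^Em-1-C\eps\big).
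\]
So $m$ increases and $(\log m)'\ge\kappa^2(1+N_E)/C$. Therefore
\begin{equation}\label{life}
t+\int_0^tN_E\le C\kappa^{-2}\log\kappa,\qquad |s_I(t)|\le C\kappa^{-1}\log\kappa .
\end{equation}
Test the equation \eqref{frame} for $u_I$ with $\psi=\exp(-\sqrt\kappa\,e^ty-a_I\kappa(e^{2t}-1)/2)$, which solves $\psi_t+a_I\psi_{yy}-y\psi_y=0$. By \eqref{life}, $\psi(s_I,t)-\psi(s_I+\Delta,t)\ge1/2$. Hence $\int_0^tN_I\le2e^{-x_0\sqrt\kappa}<\kappa^{-3}$. By continuity, \eqref{life} holds on the whole interval of existence. The continuation criterion ends the proof.
\end{proof}

\section{Stability of steady states and periodic solutions}\label{s:spec}

Stability is understood in the norm of $Y$, under perturbations that preserve both masses.

\subsection{The threshold is sharp}

\begin{theorem}\label{th:spec}
The following statements hold for large $\kappa$.
\begin{enumerate}
\item Under \eqref{S}, the balanced steady state is exponentially stable.
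\item If $\det M<0$, or if $\det M>0$ and $\tr M>\sqrt{2\det M}$, it is unstable.
\item Let $B$ depend smoothly on a parameter $p$, with $N^*$ fixed. Suppose that $\det M(p_0)>0$ and that $\tr M-\sqrt{2\det M}$ has a simple zero at $p_0$. Then periodic solutions with nonconstant rates bifurcate from $\rho^\infty$ at a value $p_\kappa$. They are pairs of probability densities. As $\kappa\to\infty$, $p_\kappa\to p_0$ and the angular frequency at onset is $\kappa^2(\det M(p_0)+o(1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $L=L_{a^\infty,c^\infty}$. The linearized operator is
\[
\mathcal Au=Lu+\tilde a\rho^\infty_{xx}+\tilde c\rho^\infty_x,\qquad
\tilde N=\cN'(n^\infty)u'(0),\quad\tilde a=d\tilde N,\quad\tilde c=\kappa B\tilde N .
\]
By \eqref{res}, it is sectorial with compact resolvent on the pairs of zero mass.

\step{Step 1. Bounded eigenvalues.}
Let $\re\lambda\ge0$. For one population, with $a=a^\infty$ and $c=c^\infty$, put
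\[
\varphi(x)=\int_0^\infty\tau^\lambda e^{-\tau^2/2-\tau(x+c)/\sqrt a}\,d\tau,\qquad\text{so that}\quad a\varphi''-(x+c)\varphi'=(\lambda+1)\varphi .
\]
By this equation, $e^{-(x+c)^2/2a}(|\varphi|^2)'$ is strictly increasing. It tends to zero at infinity. So $|\varphi|$ is strictly decreasing, and $\varphi(0)\ne\varphi(\Delta)$.

For $\psi=\int_0^x\varphi$, the function $a\psi''-(x+c)\psi'-\lambda\psi$ is constant. Hence, for $u$ of zero mass,
\begin{equation}\label{test}
\int\psi\,(\lambda-L)u\,dx=-au'(0)\psi(\Delta).
\end{equation}
Testing $L\rho^\infty=0$ gives $(\lambda+1)\int\varphi\rho^\infty=N^\infty(\varphi(0)-\varphi(\Delta))$. If $\mathcal Au=\lambda u$, these two identities yield
\begin{equation}\label{char}
\tilde N\int_0^\Delta\varphi+\tilde a\int_0^\infty\varphi'\rho^\infty=\tilde c\,N^\infty\frac{\varphi(0)-\varphi(\Delta)}{\lambda+1}.
\end{equation}
For $|\lambda|\le\lambda_0$ it follows that $\kappa|B\tilde N|=|\tilde c|\le C(\lambda_0)|\tilde N|$. For large $\kappa$ this forces $u'(0)=0$, and then $u=0$ by uniqueness for the ordinary differential equation. So, for any fixed $\lambda_0$ and large $\kappa$, there is no eigenvalue with $\re\lambda\ge0$ and $|\lambda|\le\lambda_0$.

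\step{Step 2. Large eigenvalues.}
Let $\lambda$ be as in \eqref{res}, and let $(\lambda-L)u=g$ with $g\in X_\alpha$ of class $C^1$ on $[0,\Delta/2]$. Test with $e^{-x\sqrt{\lambda/a}}$ times a cutoff supported in that interval. Since $\|u\|_{X_\alpha}=O(|\lambda|^{-1})$, we find
\[
u'(0)=g(0)/\sqrt{a\lambda}+O(|\lambda|^{-3/4}).
\]
Now $\mathcal A-L$ depends only on $u'(0)$. Let $T(\lambda)$ be the $2\times2$ matrix that maps $u'(0)$ to the slope at $0$ of $(\lambda-L)^{-1}(\mathcal A-L)u$. The eigenvalues of $\mathcal A$ in this region are the zeros of $\det(\Id-T(\lambda))$, with the same multiplicities \cite[Ch.~IV, \S6]{Ka}. With $z=\eps\sqrt\lambda$,
\begin{equation}\label{sym}
z\,(\Id-T(\lambda))=z-\sigma J+O(|\lambda|^{-1/4}+\eps).
\end{equation}

Under \eqref{S}, this matrix is invertible for $\re\lambda\ge0$ and $|\lambda|\ge\lambda_0$, if $\lambda_0$ and $\kappa$ are large. With Step 1, the whole spectrum lies in $\re\lambda<0$. In the second case $M$ has an eigenvalue $z_0$ with $|\arg z_0|<\pi/4$. Hurwitz's theorem then gives an eigenvalue $\kappa^2(z_0^2+o(1))$ of $\mathcal A$, with positive real part. The principles of linearized stability and instability \cite[\S9.1]{Lu} prove the first two statements. The instability is realized by a solution that tends to $\rho^\infty$ as $t\to-\infty$. That solution is nonnegative, because its $L^1$ norms do not increase.

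\step{Step 3. Bifurcation.}
Near $p_0$, $M$ has simple eigenvalues $z(p),\bar z(p)$, with $\arg z(p_0)=\pi/4$ and $|z|^2=\det M$. The function $\re z^2=\frac12(\tr M)^2-\det M$ has a simple zero at $p_0$.

Since $N^*$ is fixed, the $p$-derivatives of $n^\infty,a^\infty,c^\infty,\rho^\infty$ are $O(\eps)$. Differentiating the resolvent and using \eqref{res}, we see that the error in \eqref{sym} tends to zero together with its $p$-derivative, for $z$ near $z(p_0)$. So $\mathcal A$ has a simple eigenvalue $\lambda_\kappa(p)$ with $\eps^2\lambda_\kappa\to z^2$ in $C^1$. This eigenvalue and its conjugate cross the imaginary axis transversally at some $p_\kappa\to p_0$. By Steps 1 and 2, the rest of the spectrum lies in $\re\lambda<0$.

These are the hypotheses of the Hopf theorem \cite[\S9.3]{Lu}. The rates oscillate because the eigenfunction has $u'(0)\ne0$. They are positive, so the negative part of $\rho_\alpha$ is bounded by a solution of the Dirichlet problem without reset. A nonzero solution of that problem loses mass over a period. By periodicity, the negative part vanishes.
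\end{proof}

\subsection{Bistability and stable oscillations}

Take $a_E=a_I=1$ constant, and
\begin{equation}\label{ex}
B=\begin{pmatrix}p&-4\\5&-2\end{pmatrix},\qquad f=(4-p,-3),\qquad5<p<7 .
\end{equation}
This is the system of \cite{CS}, since \eqref{drive} holds with $\nu_{ext}=(7-p)/(p-5)$ and $V_L=-\kappa(3+5\nu_{ext})$. Here $N^*=(1,1)$, $M=B$, and \eqref{S} means $p<6$.

\begin{theorem}\label{th:ex}
Consider \eqref{ex}, with any $V_R<V_F$.
\begin{enumerate}
\item For $5<p<6$ and large $\kappa$ there are at least two exponentially stable steady states. One has rates $(1,1)+O(1/\kappa)$, and the other has rates below $e^{-\kappa}$.
\item For every large $\kappa$ there is an open interval of values of $p$, close to $6$, for which there is a nonconstant, orbitally asymptotically stable periodic solution. Its period is $(\pi/4+o(1))\kappa^{-2}$ and its rates are $(1,1)+o(1)$.
\end{enumerate}
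\end{theorem}

\begin{proof}
\emph{Step 1. The low state.} For $N\in[0,\eps]^2$ we have $\kappa/2\le-c_\alpha\le C\kappa$, so the rates given by \eqref{rate} are below $e^{-\kappa}$. Brouwer's theorem gives a steady state with such rates. Identity \eqref{char} holds at this state too, with $\tilde a=0$. Let $\re\lambda\ge0$ and $b=-c$. We need a lower bound on $|\int_0^\Delta\varphi|$.

We have $|\varphi|''+(b-x)|\varphi|'\ge|\varphi|$. So $|\varphi|'+(b-x)|\varphi|$ is nondecreasing. It is negative for $x>b$, and hence everywhere. Therefore
\[
|\varphi(y)|\le|\varphi(x)|e^{-\frac b2\min(y-x,1)}\qquad(0\le x\le\Delta,\ y\ge x).
\]
Let $m_\pm=\frac12\big(b\pm\sqrt{b^2+4(\lambda+1)}\big)$. Then $\re m_-<0$, $|\arg m_+|\le\pi/4$, and $b\le|m_+|\le C\kappa|\lambda+1|$. The bounded function $\Phi=\varphi'+m_+\varphi$ solves $\Phi'=(x-m_-)\Phi-xm_+\varphi$. Thus, on $[0,\Delta]$,
\[
|\Phi(x)|\le|m_+|\int_x^\infty y|\varphi(y)|e^{-(y^2-x^2)/2}dy\le C\eps|m_+\varphi(x)| .
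\]
So $\varphi'=-m_+(1+O(\eps))\varphi$ there, and $\int_0^\Delta|\varphi|\le C|\varphi(0)/m_+|$. Integrating the definition of $\Phi$ gives $m_+\int_0^\Delta\varphi=\varphi(0)(1+O(\eps))$, uniformly in $\lambda$.

Now \eqref{char} gives $|\tilde N|\le C\kappa^2e^{-\kappa}|\tilde N|$. So there is no eigenvalue with $\re\lambda\ge0$, and the low state is stable. Theorem \ref{th:spec} gives the other stable state.

\step{Step 2. The normal form.}
Theorem \ref{th:spec} applies at $p_0=6$, where $z=2+2i$. The critical eigenvalues $\pm i\omega$ move to the right as $p$ increases, and $\eps^2\omega\to8$. At $p=p_\kappa$, the perturbation $u=\rho-\rho^\infty$ solves $u_t=\mathcal Au+\kappa(Bu'(0))u'$. The normal form on the centre manifold is $\dot Z=i\omega Z+\beta_\kappa|Z|^2Z+\cdots$. If $\re\beta_\kappa<0$, the periodic solutions exist for $p$ slightly above $p_\kappa$ and are orbitally asymptotically stable (\cite[Ch.~6]{He}, \cite[Ch.~3]{HI}).

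Write $\mu_j=\kappa Bu_j'(0)$. The coefficient $\beta_\kappa$ is determined by the solvability, among pairs of zero mass, of
\begin{gather*}
(i\omega-\mathcal A)u_1=0,\qquad(2i\omega-\mathcal A)u_2=\mu_1u_1',\qquad-\mathcal Au_0=2\re(\bar\mu_1u_1'),\\
(i\omega-\mathcal A)u_3+\beta_\kappa u_1=\mu_1u_0'+\mu_0u_1'+\bar\mu_1u_2'+\mu_2\bar u_1'=:\kappa g_3 .
\end{gather*}
At $p=6$, right and left eigenvectors of $B$ for $z$ are
\[
n_1=(2,\,2-i),\qquad l=\big(\tfrac{1-2i}4,\,\tfrac i2\big),\qquad l\cdot n_1=1,
\]
where the dot product is bilinear. By \eqref{sym}, we can normalize so that $u_1'(0)\to n_1$ and a left null vector $l_\kappa$ of $\Id-T(i\omega)$ tends to $l$.

\step{Step 3. Boundary layers.}
We say that a family $g$, indexed by $\kappa$, has the bounded \emph{profile} $\mathcal G$ if $\|g\|_X\le\kappa^C$ and
\[
\int_0^{\kappa\Delta/2}|g(\eps\xi)-\mathcal G(\xi)|^2e^{-2\eta\xi}d\xi\to0\quad\text{for every }\eta>0 .
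\]
Suppose this holds, and let $u=\kappa(\lambda-L)^{-1}g$, where $\eps^2\lambda\to\zeta^2$ and $\arg\zeta=\pi/4$. Let $U$ be the bounded solution of $\zeta^2U-U''=\mathcal G$, $U(0)=0$. Then $\kappa u$ and $u'$ have profiles $U$ and $U'$, and
\begin{equation}\label{layer}
u'(0)\to U'(0)=\int_0^\infty\mathcal Ge^{-\zeta\xi}d\xi .
\end{equation}
Indeed, on $(0,\kappa\Delta)$ the function $\kappa u(\eps\xi)$ solves the equation for $U$, with source $g(\eps\xi)$ and with coefficients changed by $o(1)$. Multiply its difference with $U$ by $\chi(\eps\xi)e^{-\eta\xi}$, where $\chi=1$ on $[0,\Delta/2]$ and $\chi$ is supported in $[0,\Delta)$. By \eqref{res}, the errors from $\xi\ge\kappa\Delta/2$ are $O(\kappa^Ce^{-\eta\kappa\Delta/2})$. For small $\eta$, the conjugated operator is a small perturbation of the isomorphism $\zeta^2-\partial_\xi^2:H^2\cap H_0^1\to L^2$. So the weighted difference tends to zero in $H^2$, as required.

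\step{Step 4. The limit of $\beta_\kappa$.}
The function $\rho^\infty_x$ has profile $1$. Hence $U_1=n_1(1-e^{-z\xi})/z$. Next, $u_2'(0)$ solves a $2\times2$ linear system whose limit is given by \eqref{layer}. This limit is invertible, so $u_2'(0)\to n_2$, and
\[
(\sqrt2z-B)n_2=(2-\sqrt2)z\,n_1^2,\qquad U_2'=(n_2+n_1^2)e^{-\sqrt2z\xi}-n_1^2e^{-z\xi}.
\]

For $u_0$, put $h=2\re(\bar\mu_1u_1)$. By \eqref{res}, $h$ is bounded in $X$. Identity \eqref{test} at $\lambda=0$ gives $u_0'(0)\psi(\Delta)=\mu_0\int\varphi\rho^\infty+\int\varphi h$. Hence $\mu_0=O(1)$ and $u_0'(0)=O(\eps)$. The operator $L$ is invertible on functions of zero mass, uniformly in $\kappa$, so $\|u_0\|_Y\le\kappa^C$. Integrating the equation gives
\[
u_0'+(x+c^\infty)u_0=u_0'(0)-\mu_0\rho^\infty-h\quad\text{on }(0,\Delta).
\]
It follows that $|u_0|\le C\sqrt x$, and that $u_0'$ has the profile of $-h$:
\[
U_0'=-i\,n_1\bar n_1\big(e^{-z\xi}-e^{-\bar z\xi}\big).
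\]

Therefore $g_3$ has profile $\mathcal G_3=zn_1U_0'+\bar z\bar n_1U_2'+(Bn_2)\bar U_1'$. Apply $(i\omega-L)^{-1}$ to the equation for $u_3$, take the slope at $0$, and multiply by $l_\kappa$. The terms containing $u_3$ cancel. Since $\int U_1e^{-z\xi}d\xi=n_1/(2z^2)$ and $2z^2=16i$, \eqref{layer} gives
\[
\eps^2\beta_\kappa\to16i\;l\cdot\!\int_0^\infty\!\mathcal G_3e^{-z\xi}d\xi
=16i\;l\cdot\Big[\frac{1+(\sqrt2-1)i}{\sqrt2}\,\bar n_1(n_2+n_1^2)-\frac{3+i}2\,\bar n_1n_1^2\Big].
\]
To evaluate this, expand in the eigenvectors of $B$:
\[
n_1^2=(3-\tfrac i2)n_1+(-1+\tfrac i2)\bar n_1,\qquad
n_2=\sqrt2(3-\tfrac i2)n_1+\frac{2-\sqrt2}{\sqrt2+i}(-1+\tfrac i2)\bar n_1 .
\]
With $l\cdot(\bar n_1n_1)=1+\frac i2$ and $l\cdot\bar n_1^2=-1-\frac i2$, we get
\[
l\cdot(\bar n_1n_1^2)=\frac92+i,\qquad
l\cdot\big(\bar n_1(n_2+n_1^2)\big)=\frac{44+49\sqrt2}{12}+\frac{2+17\sqrt2}{12}\,i .
\]
Hence $\eps^2\re\beta_\kappa\to44-\frac{112}3\sqrt2<0$, which completes the proof.
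\end{proof}

In these oscillations the network completes of order $\kappa^2$ cycles for each spike of a given neuron. Brunel and Hakim \cite{BH} obtained fast rhythms at low firing rates from synaptic delay. Here the loop between the two populations is enough.

In conclusion, at strong coupling the matrix $M$ decides whether the balanced state is stable, and a stable balanced state attracts densities of any shape whose initial rates are nearly balanced. We have not determined the exact set of initial rates that lead to balance rather than to blow-up, and the constants $\delta_0$ and $\kappa_0$ are not explicit. The dynamics at intermediate coupling also remains open.

\end{document}
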